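\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newenvironment{rmk}{\begin{rem}\rm}{\end{rem}}
\newtheorem*{clm}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{The range of the shade number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shade number measures the linking of $\R P^{2k+1}$ with a
$k$-dimensional subvariety of $\C P^{2k+1}$ which has no real points.
Its range is determined for space curves of every degree $d$. The
largest value is $\frac12\lceil d^2/2\rceil$, and all values are taken
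by smooth rational curves. The same range is obtained for scrolls of any
dimension. For arbitrary varieties the upper bound $\frac12((d-1)^2+1)$
is proved, and it is shown to be sharp when $k\ge2$ and $d\le4$.
These results replace Ekholm's bound $\frac12d^2$, which was stated to be
sharp but is not attained for any $d\ge2$.
\end{abstract}

\maketitle

\section{Introduction}\label{intr}
The second homology group of $\C P^3-\R P^3$ has rank two. An algebraic
curve without real points therefore has a second homological invariant
besides its degree. Ekholm \cite{E} defined this invariant in all
dimensions, as follows. The complexified real lines through a point
$p\in\R P^{2k+1}$ form an oriented chain $\Gamma_p$, the {\em shade},
whose boundary is $2\R P^{2k+1}$. If $W\subset\C P^{2k+1}$ is a
$k$-dimensional variety without real points, its {\em shade number} is
$$
\sh(W)=\tfrac12\,\Gamma_p\bullet W\in\tfrac12\Z,
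$$
where $\bullet$ is the intersection number. It does not depend on $p$.

Theorem 2.2 of \cite{E} asserts that in degree $d$ the number $2\sh(W)$
takes exactly the values between $-d^2$ and $d^2$ which have the parity
of $d$. (Numbers refer to the arXiv version of \cite{E}.) The inequality
and the congruence are correct. However, the examples meant to realize
the values satisfy $2|\sh|\le d$, see Remark~\ref{rmkerror}. This reopens
the question of the range, and even of its order of growth.

We answer the question completely for curves: the optimal bound for
$2|\sh|$ is $\lceil d^2/2\rceil$. In higher dimensions we show that this
bound is optimal for scrolls, that it holds asymptotically for high
multiples of any polarization, and that it fails for the Veronese
surface. We do not determine the exact maximum over all varieties when
$k\ge2$ and $d\ge5$. There we prove that it lies between
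$\lceil d^2/2\rceil$ and $(d-1)^2+1$.

\subsection{Relations to earlier work}
The upper bounds follow the method of Petrovskii and Oleinik \cite{PO},
in the form given to it by Arnol'd \cite{Ar} and Khovanskii \cite{Kh}.
A mapping degree is written as the signature of a form, and the
Euler--Jacobi formula provides an isotropic subspace. For a complete
intersection, $2\sh$ is up to sign the index of a homogeneous polynomial
vector field, so their results apply directly. Such indices are of
smaller order than $d^2$. Here the form is a Hermitian one, attached to
an arbitrary variety and its conjugate, and the isotropic subspace
depends on a divisor which we are free to choose.

For real space curves the related invariant is Viro's encomplexed writhe
\cite{V}. Its extremal curves were described by Mikhalkin and Orevkov
\cite{MO}. Agostini and Kummer \cite{AK} expressed it as a signature by
means of Ulrich sheaves and non-effective theta characteristics. The
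divisor $\Theta$ in \S\ref{pfspecial} has a similar role. Chen and Zinger
\cite[\S2.6]{CZ} use the fact that only some classes in
$H_2(\C P^3-\R P^3)$ are represented by holomorphic curves to obtain
lower bounds in real enumerative geometry. Corollary~\ref{corclasses}
lists all such classes.

\section{Statements of main results}
Throughout, $k\ge1$ and $n=2k+2$. Varieties are complex, projective,
reduced and of pure dimension. They may be singular or reducible.

\subsection{Space curves}
\begin{thm}\label{thmcurves}
Let $d\ge1$. An integer $s$ equals $2\sh(W)$ for some curve
$W\subset\C P^3$ of degree $d$ without real points if and only if
$$
|s|\le\left\lceil d^2/2\right\rceil
\quad\text{and}\quad s\equiv d \pmod 2 .
$$
Each such $s$ is realized by a smooth rational curve.
\end{thm}
\noindent
Theorem~\ref{thmcurves} is proved in \S\ref{pfcurves}.

Let $l_+$ and $l_-$ be the classes of lines with shade numbers $\frac12$
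and $-\frac12$. They form a basis of $H_2(\C P^3-\R P^3)$, by
\cite[Lemma 3.6]{E}. The class $al_++bl_-$ has degree $a+b$ and shade
number $\frac12(a-b)$, so the theorem can be restated as follows.

\begin{cor}\label{corclasses}
The class $al_++bl_-$ is represented by an algebraic curve if and only if
$a+b\ge1$ and $|a-b|\le\lceil (a+b)^2/2\rceil$.
\end{cor}

\subsection{Varieties of any dimension}
Let $m_k(d)$ be the maximum of $2\sh(W)$ over all $k$-dimensional
varieties $W\subset\C P^{2k+1}$ of degree $d$ without real points.

\begin{thm}\label{thmall}
On these varieties, $2\sh$ takes exactly the values $s\equiv d\pmod2$
with $|s|\le m_k(d)$. Moreover,
$$
\left\lceil d^2/2\right\rceil\le m_k(d)\le(d-1)^2+1 .
$$
If $k\ge2$ and $d\le4$ then $m_k(d)=(d-1)^2+1$. In particular,
$m_k(4)=10$ for $k\ge2$, whereas $m_1(4)=8$.
\end{thm}
\noindent
Theorem~\ref{thmall} is proved in \S\ref{pfall}.

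We call $W$ a {\em scroll} if there are a vector bundle $E$ of rank $k$
on a smooth connected curve and a birational morphism
${\mathbb P}(E)\to W$ under which ${\mathcal O}(1)$ pulls back to
${\mathcal O}_{{\mathbb P}(E)}(1)$. Irreducible curves are scrolls, and so
are iterated cones over them.

\begin{thm}\label{thmspecial}
Let $W\subset\C P^{2k+1}$ have dimension $k$, degree $d$, and no real
points.
\begin{itemize}
\item[{\rm (a)}] If $W$ is a scroll then
$2|\sh(W)|\le\lceil d^2/2\rceil$. For all $k$ and $d$, every value of
$2\sh$ allowed by this bound and by parity is taken by a scroll.
\item[{\rm (b)}] Let $A$ be an ample divisor on a connected projective
$k$-dimensional manifold $X$. There is a constant $C=C(X,A)$ with the
following property. If $W$ is the birational image of $X$ under a
morphism given by sections of $mA$, then
$2|\sh(W)|\le\left(\frac12+\frac Cm\right)d^2$.
\end{itemize}
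\end{thm}
\noindent
The inequalities are proved in \S\ref{pfspecial} and the realization in
\S\ref{pfall}.

\subsection{A general inequality}\label{Iineq}
All the upper bounds come from one inequality. Let $W$ be irreducible and
let $\nu\colon X\to W$ be a birational morphism from a projective
manifold. Let $K$ be a canonical divisor of $X$ and $H$ the pull-back of
a hyperplane. For general linear forms $\ell_0,\dots,\ell_k$, the
equations $\ell_1=\dots=\ell_k=0$ cut out transversely a set
$Y\subset X$ of $d$ points, and $\ell_0$ has no zero on $Y$. For a
divisor $D$ on $X$, let $r(D)$ be the rank of the restriction map
$$
H^0(X,D)\to H^0(Y,D|_Y)\approx\C^d .
$$
Multiplication by $\ell_0$ shows that $r(D)\le r(D+H)$.

\begin{thm}\label{thmineq}
If $W$ has no real points then, for every divisor $D$ on $X$,
$$
2|\sh(W)|\le d^2-2\sum_{a\in\Z}
\bigl(r(D+aH)-r(D+(a-1)H)\bigr)\,r\bigl(K+(k-a)H-D\bigr).
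$$
In particular,
\begin{equation}\label{eqshort}
2|\sh(W)|\le d^2-2\,r(D)\,r(K+kH-D).
\end{equation}
\end{thm}
\noindent
Theorem~\ref{thmineq} is proved in \S\ref{pfineq}.

\section{Mapping degrees and deformations}
In this section, the shade number is identified with the degree of a
real linear projection, and two facts about deformations are recorded.

The shade number depends only on the homology class in the complement of
$\R P^{2k+1}$. It is therefore defined for cycles, additive, and unchanged
by small perturbations. We use two further facts from
\cite[Proposition 2.3 and \S4.2]{E}. First, if $W_0$ and $W_1$ have no real
points and $A$ is a chain with $\partial A=W_1-W_0$, then
\begin{equation}\label{eqjump}
\sh(W_1)-\sh(W_0)=\R P^{2k+1}\bullet A .
\end{equation}
Second, as a consequence, $2\sh(W)\equiv\deg W\pmod 2$.

\subsection{The imaginary part on the affine cone}
Let $\widehat W\subset\C^n$ be the affine cone over $W$. If $W$ has no
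real points then $\widehat W\cap\R^n=\{0\}$, so
$\im\colon\widehat W\to\R^n$ is proper. Both spaces have real dimension
$n$. The degree of this map is the sum of the signs of its Jacobian over
any fiber which consists of smooth points with non-zero Jacobian.

\begin{lma}\label{lmadeg}
$2\sh(W)=\pm\deg(\im\colon\widehat W\to\R^n)$, with a sign which depends
only on $k$.
\end{lma}
\begin{proof}
Let $p\in\R^n$ be a general vector. Each non-real point on a complexified
real line through $[p]$ can be written uniquely as $[x+ip]$ with
$x\in\R^n-\R p$. This parameterizes $\Gamma_{[p]}-\R P^{2k+1}$ by a
connected open subset of $\R^n$. The orientation of the shade thus agrees
with that of $\R^n$ up to one sign, which by continuity is independent of
$p$. Now $\widehat W-\{0\}$ is the preimage of $W$ under the holomorphic
submersion $\C^n-\{0\}\to\C P^{2k+1}$. Hence $\Gamma_{[p]}\bullet W$ is,
up to a fixed sign, the intersection number of $\R^n+ip$ and
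$\widehat W$. Since $\R^n+ip=\im^{-1}(p)$, this is the degree.
\end{proof}

It follows that a real reflection changes the sign of $\sh$. Next, let
$W'\subset\C P^{2k+3}$ be the variety with affine cone
$\widehat W\times\C\cdot(1,i)\subset\C^n\times\C^2$. It is a cone over $W$
of the same degree, and it has no real points. Since
$\im\colon\C\cdot(1,i)\to\R^2$ is an isomorphism,
\begin{equation}\label{eqcone}
|\sh(W')|=|\sh(W)|.
\end{equation}

\begin{rmk}\label{rmkerror}
Suppose that $\widehat W=\{G=0\}$ is a hypersurface of degree $d$ in a
linear subspace $\Lambda\subset\C^n$ of dimension $k+2$. Then
$2|\sh(W)|\le d$. Indeed, if $\im(\Lambda)\ne\R^n$ the degree in
Lemma~\ref{lmadeg} is zero. Otherwise the fibers of $\im|_\Lambda$ are
translates of the real $2$-plane $\Lambda\cap\R^n$. The degree is then,
up to sign, the winding number of $G$ along a large circle in that plane.
There $G$ is a product of $d$ complex linear forms without real zeros,
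and each has winding number $\pm1$.

The varieties $W_t$ of \cite[\S4.2]{E} are of this kind. They meet the
shade in $d^2$ points, but for $d\ge2$ these do not all have the same
sign. In the notation used there, the sign at the point given by
$\theta_j$ and $\phi_l$ is, up to a common factor, that of
$(\theta_j+\phi_l)P'(\theta_j)Q_t'(\phi_l)$, and the two derivatives
alternate in sign.
\end{rmk}

\subsection{Crossing real projective space}
\begin{lma}\label{lmainter}
If $W$ has no real points, $|s|\le2|\sh(W)|$, and
$s\equiv\deg W\pmod2$, then $s=2\sh(gW)$ for some $g\in GL_n(\C)$.
\end{lma}
\begin{proof}
Join the identity to a real reflection by a path $g_t$ in $GL_n(\C)$.
The group is transitive on ordered pairs of distinct points of
$\C P^{2k+1}$. Hence the set of $g$ for which $gW$ has two real points
has real codimension at least $2(2k+1)-4k=2$. The set for which $gW$ has
a singular real point has codimension at least $3$. A generic path avoids
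both sets, and the trace of $g_tW$ is transverse to $\R P^{2k+1}$. By
\eqref{eqjump}, $\sh(g_tW)$ passes from $\sh(W)$ to $-\sh(W)$ in steps
of $\pm1$.
\end{proof}

\begin{lma}\label{lmacross}
Let $f_t\colon X\to\C P^{2k+1}$, $t\in(-\delta,\delta)$, be a smooth
family of holomorphic maps of a compact $k$-dimensional complex manifold.
Assume that $f_0^{-1}(\R P^{2k+1})$ consists of $N$ points $x_j$. Assume
also that $(x,t)\mapsto f_t(x)$ meets $\R P^{2k+1}$ transversely at all
$(x_j,0)$, with the same sign. Then for some $t$ the cycle $(f_t)_*[X]$
has no real points and satisfies $2|\sh|\ge N$.
\end{lma}
\begin{proof}
By transversality and compactness, $f_t(X)$ has no real points for small
$t\ne0$. By \eqref{eqjump}, the values of $2\sh$ at $t$ and at $-t$
differ by $2N$.
\end{proof}

\section{Upper bounds}
In this section, Theorem~\ref{thmineq} is proved and then applied to
three choices of the divisor $D$.

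\subsection{Proof of Theorem~\ref{thmineq}}\label{pfineq}
Let $N$ denote the sum over $a$ in the theorem. We construct a
non-degenerate Hermitian form of rank $d^2$ and signature $\pm2\sh(W)$
which has an isotropic subspace of dimension $N$. This gives the first
inequality. To deduce \eqref{eqshort}, keep only the terms with $a\le0$.
In these the last factor is at least $r(K+kH-D)$, and the first factors
add up to $r(D)$.

\subsubsection*{Step 1: Functions on the product of the cones}
Let $\pi\colon\widehat X\to X$ be the $\C^*$-bundle of non-zero vectors
in $\nu^*{\mathcal O}(-1)$. The tautological map
$F\colon\widehat X\to\widehat W-\{0\}$ is proper, birational and
$\C^*$-equivariant. We may assume that the divisors $D$ and $K$ miss $Y$.
Let $\omega_X$ be a rational $k$-form with divisor $K$, and let $\lambda$
be a local linear fiber coordinate. Then
$\omega=\frac{d\lambda}{\lambda}\wedge\pi^*\omega_X$ is a well-defined
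$\C^*$-invariant rational $(k+1)$-form on $\widehat X$, with divisor
$\pi^*K$.

Let $U_a$ be the space of rational functions $u$ on $\widehat X$ which
are homogeneous of degree $a$ and satisfy $\dv u+\pi^*D\ge0$. Define $V_b$
in the same way with $K-D$ in place of $D$. Then
$$
U_a\approx H^0(X,D+aH),\qquad V_b\approx H^0(X,K-D+bH).
$$
For $u\in U_a$ and $v\in V_b$ the form $uv\omega$ is holomorphic of
{\em weight} $a+b$. This means that the action of $\lambda\in\C^*$
multiplies it by $\lambda^{a+b}$.

Let $\widehat X^*$ be $\widehat X$ with the conjugate complex structure,
and put $T=\widehat X\times\widehat X^*$. We consider the rational
functions on $T$ of the form
\begin{equation}\label{eqfun}
\varphi(\xi,\eta)=u(\xi)\,\overline{v(\eta)},\qquad
u\in U_a,\quad v\in V_{k-a},\quad a\in\Z .
\end{equation}
Lift $Y$ to $\widetilde Y\subset\widehat X$ by the condition
$\ell_0\circ F=1$. Let $A_a$ and $B_a$ be the images of $U_a$ and
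$V_{k-a}$ in $\C^{\widetilde Y}$. Then $A_{a-1}\subset A_a$, and $A_a=0$
for $a\ll0$. Choose a complement $A_a'$ of $A_{a-1}$ in $A_a$. The sum
$\bigoplus_aA_a'\otimes\overline{B_a}$ is direct and has dimension $N$.
Hence there are functions $\varphi_1,\dots,\varphi_N$ of the form
\eqref{eqfun} which are linearly independent on
$\widetilde Y\times\widetilde Y$.

\subsubsection*{Step 2: General position}
For $n\times n$ matrices $g,g'$ and $p\in\C^n$, consider the system of $n$
equations
\begin{equation}\label{eqsys}
gF(\xi)-g'\,\overline{F(\eta)}=2ip
\end{equation}
on the $n$-dimensional manifold $T$. Call $(g,g',p)$ {\em good} if the
system has simple solutions $z_1,\dots,z_N$ at which all $\varphi_j$ are
regular and $\det(\varphi_j(z_l))\ne0$. The set of good triples is
constructible. By the implicit function theorem it is open in the
classical topology. It is also non-empty: for suitable singular matrices
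$g$ and $g'$, \eqref{eqsys} becomes
$$
(\ell_0,\dots,\ell_k)(F(\xi))=(1,0,\dots,0),\qquad
\overline{(\ell_0,\dots,\ell_k)(F(\eta))}=(1,0,\dots,0),
$$
whose solutions are simple and form the set
$\widetilde Y\times\widetilde Y$. Thus the good triples contain a dense
Zariski open set.

Let $W^*$ be the conjugate of $W$. For dimensional reasons,
$gW\cap g'W^*=\emptyset$ for $(g,g')$ in a dense Zariski open set. The
pairs $(g,\bar g)$ with $g$ in any neighborhood of the identity are
Zariski dense among all pairs. Replacing $W$ by $gW$ and $F$ by $gF$ for
a suitable such $g$ does not change $\sh(W)$. We may therefore assume
that $W\cap W^*=\emptyset$ and that $(1,1,p)$ is good for general $p$.

Define the holomorphic map
$$
\Phi\colon T\to\C^n,\qquad
\Phi(\xi,\eta)=\frac1{2i}\left(F(\xi)-\overline{F(\eta)}\right).
$$
The cone $\widehat W\times\widehat W^*\subset\C^{2n}$ has dimension $n$
and degree $d^2$. It meets the kernel of $(x,y)\mapsto x-y$ only at the
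origin, so this linear map is finite of degree $d^2$ on it. Two things
follow. First, $\Phi$ is proper over
$\Omega=\C^n-(\widehat W\cup\widehat W^*)$. Second, a general fiber of
$\Phi$ consists of $d^2$ simple points and misses any given proper
subvariety of $T$.

Since $\R^n$ is Zariski dense in $\C^n$, we can fix a general {\em real}
$p$. Put $Z=\Phi^{-1}(p)$. Then $\varphi_1,\dots,\varphi_N$ are regular
and linearly independent on $Z$. Moreover, all coordinates $\xi,\eta$ of
points of $Z$ lie where $\omega$ is regular and non-zero and where $F$ is
an isomorphism.

\subsubsection*{Step 3: The Euler--Jacobi formula}
Write $dz=dz_1\wedge\dots\wedge dz_n$ for the standard form on $\C^n$.
Let $\alpha$ and $\beta$ be holomorphic $(k+1)$-forms on $\widehat X$ of
weights $j$ and $j'$, with $j+j'<n$. Then
$\alpha(\xi)\wedge\overline{\beta(\eta)}$ is a holomorphic $n$-form on
$T$, and we claim that
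\begin{equation}\label{eqEJ}
\sum_{Z}\frac{\alpha\wedge\bar\beta}{\Phi^*dz}=0 .
\end{equation}
Let $\sigma(q)$ be the same sum taken over $\Phi^{-1}(q)$. It is
holomorphic on the dense Zariski open set over which $\Phi$ is a covering.
By the Cauchy--Schwarz inequality, change of variables, and properness,
$\sigma$ is locally square integrable on $\Omega$. Hence it is
holomorphic on $\Omega$. The complement of $\Omega$ has codimension
$k+1\ge2$, so $\sigma$ extends to an entire function. The action
$(\xi,\eta)\mapsto(\lambda\xi,\bar\lambda\eta)$ shows that $\sigma$ is
homogeneous of degree $j+j'-n<0$. Thus $\sigma=0$.

\subsubsection*{Step 4: The Hermitian form}
The anti-holomorphic involution $\tau(\xi,\eta)=(\eta,\xi)$ satisfies
$\Phi\circ\tau=\overline\Phi$, so it preserves $Z$. Its fixed set is the
diagonal, on which $\Phi=\im F$. Put $\kappa=i^{(k+1)^2}$ and
$$
c=\kappa\,\frac{\omega(\xi)\wedge\overline{\omega(\eta)}}{\Phi^*dz}.
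$$
On the diagonal the numerator, together with $\kappa$, is a positive
volume form away from $\pi^{-1}(K)$. The denominator is the pull-back of
the volume form of $\R^n$ under $\im F$. So $c$ is real on the diagonal,
and has the sign of the Jacobian of $\im F$. The diagonal is totally real
of maximal dimension in the connected manifold $T$, and therefore
$c\circ\tau=\bar c$. It follows that
$$
h(\varphi,\psi)=\sum_{z\in Z}c(z)\,\varphi(z)\,\overline{\psi(\tau z)}
$$
is a non-degenerate Hermitian form on $\C^Z$. A pair $z\ne\tau z$
contributes a summand of signature zero, and a fixed point $z$
contributes the sign of $c(z)$. By Lemma~\ref{lmadeg}, the signature of
$h$ is $\pm2\sh(W)$.

Finally, let $\varphi=u\bar v$ and $\psi=u'\overline{v'}$ be as in
\eqref{eqfun}, with indices $a$ and $a'$. Then
$\overline{\psi(\tau(\xi,\eta))}=v'(\xi)\overline{u'(\eta)}$, so
$$
h(\varphi,\psi)=\kappa\sum_Z
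\frac{(uv'\omega)\wedge\overline{(u'v\omega)}}{\Phi^*dz}.
$$
The two forms are holomorphic, and their weights $k+a-a'$ and $k+a'-a$
add up to $2k<n$. By \eqref{eqEJ}, $h(\varphi,\psi)=0$. Thus
$\varphi_1,\dots,\varphi_N$ span an isotropic subspace of dimension $N$.
\qed

\subsection{Proof of the inequalities in Theorem~\ref{thmspecial}}
\label{pfspecial}
(a) Take $X={\mathbb P}(E)$, with projection $q\colon X\to B$ to the
curve. Then $\deg E=H^k=d$. The forms $\ell_1,\dots,\ell_k$ are sections
of $E$, and their determinant vanishes exactly on $q(Y)$. The finite set
$Y$ meets each fiber in a linear space, so $q$ is injective on $Y$. Hence
$\Delta=q(Y)$ is a reduced divisor of degree $d$ in $|\det E|$, and
$$
K+kH\sim q^*(K_B+\Delta).
$$
Write $\Delta=\Delta_1+\Delta_2$, with $\Delta_1$ and $\Delta_2$ effective
of degrees $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. Let $\Theta$ be a
general divisor class of degree $g(B)-1$. Then $\Theta$ and $K_B-\Theta$
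have no cohomology. Therefore $H^0(B,\Theta+\Delta_1)$ restricts
isomorphically to $\Delta_1$, and $H^0(B,K_B-\Theta+\Delta_2)$ restricts
isomorphically to $\Delta_2$. For $D=q^*(\Theta+\Delta_1)$ we get
$r(D)\ge\lfloor d/2\rfloor$ and $r(K+kH-D)\ge\lceil d/2\rceil$. By
\eqref{eqshort},
$$
2|\sh(W)|\le d^2-2\lfloor d/2\rfloor\lceil d/2\rceil=\lceil d^2/2\rceil .
$$

(b) Here $H\sim mA$ and $d=m^kA^k$. The Koszul resolution of
${\mathcal O}_Y$ gives, for any divisor $L$, a spectral sequence
\begin{equation}\label{eqkoszul}
E_1^{-i,j}=H^j(X,L-iH)^{\oplus\binom ki}\ \Longrightarrow\ H^0(Y,L|_Y),
\qquad 0\le i\le k .
\end{equation}
Its limit lies in total degree $0$, and $\dim E_\infty^{0,0}=r(L)$.
After $E_1$, the row $j=0$ receives differentials only from the rows
$0<j<k$. By Serre vanishing and duality, the numbers $h^j(tA)$ and
$h^j(K+tA)$ with $0<j<k$ are bounded uniformly in $t\in\Z$. Taking the
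Euler characteristic of the row $j=0$, we find for $L=tA$ and $L=K+tA$
that
$$
r(L)=\sum_{i=0}^k(-1)^i\binom ki h^0(L-imA)+O(1).
$$
For $|t|\le km$, both $h^0(tA)$ and $h^0(K+tA)$ equal
$\frac{1}{k!}A^k\max(t,0)^k+O(m^{k-1})$. Also,
$$
\frac1{k!}\sum_{i=0}^k(-1)^i\binom ki\max\left(\tfrac k2-i,0\right)^k
=\frac12,
$$
because the left side is the volume of the part of $[0,1]^k$ where the
coordinate sum is at most $\frac k2$. For $D=\lfloor km/2\rfloor A$, both
$r(D)$ and $r(K+kH-D)$ are therefore $\frac12d+O(m^{k-1})$. Now (b)
follows from \eqref{eqshort}. \qed

\subsection{A bound for all varieties}
\begin{lma}\label{lmauniv}
If $W$ has degree $d$ and no real points then $2|\sh(W)|\le(d-1)^2+1$.
\end{lma}
\begin{proof}
The function $(d-1)^2+1$ is superadditive on positive integers, so we may
assume that $W$ is irreducible. Let $X$ be a resolution of singularities
and take $D=0$. Then $r(D)=1$. The divisor $H$ is nef and big. The
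Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{L} then says that
$H^j(X,K+tH)=0$ for $j\ge1$ and $t\ge1$. In \eqref{eqkoszul} with
$L=K+kH$, the only non-zero terms of total degree $0$ are thus
$E_1^{0,0}$ and $E_1^{-k,k}=H^k(X,K)\approx\C$. Hence $r(K+kH)\ge d-1$,
and \eqref{eqshort} gives $2|\sh(W)|\le d^2-2(d-1)$.
\end{proof}

\section{The range}
In this section, the upper bounds are matched with the two examples of
Section~\ref{secex}. Those examples depend only on Lemma~\ref{lmacross}
and the congruence $2\sh\equiv d\pmod2$.

\subsection{Proof of Theorem~\ref{thmcurves}}\label{pfcurves}
For irreducible curves the inequality is Theorem~\ref{thmspecial} (a).
It extends to reducible curves by additivity, since for $d_1,d_2\ge1$
$$
\lceil d_1^2/2\rceil+\lceil d_2^2/2\rceil\le\tfrac12(d_1^2+d_2^2+2)
\le\tfrac12(d_1+d_2)^2 .
$$
By \S\ref{excurve}, it is an equality for some smooth rational curve of
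degree $d$. By Lemma~\ref{lmainter}, projective images of this curve
realize all the other values. \qed

\subsection{Proof of Theorem~\ref{thmall}}\label{pfall}
The first assertion is Lemma~\ref{lmainter}, and the upper bound is
Lemma~\ref{lmauniv}. By \eqref{eqcone}, iterated cones over the curve of
\S\ref{excurve} have $2|\sh|=\lceil d^2/2\rceil$ in every dimension.
This gives the lower bound. These cones and their projective images are
scrolls, so Lemma~\ref{lmainter} also completes the proof of
Theorem~\ref{thmspecial} (a).

For $d\le3$ the two bounds coincide. For $d=4$ and $k\ge2$, the surface of
\S\ref{exver} and iterated cones over it have $2|\sh|=10$. \qed

\section{Examples}\label{secex}
In this section, extremal varieties are obtained by pushing a variety
with many real points off $\R P^{2k+1}$, so that all real points cross
with the same sign.

\subsection{Extremal rational curves}\label{excurve}
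\begin{clm}
For each $d\ge1$ there is a smooth rational curve of degree $d$ in
$\C P^3$ without real points and with $2|\sh|\ge\lceil d^2/2\rceil$.
\end{clm}
\begin{proof}
For $d=1$ take a line without real points. For $d\ge2$ put
$a=\lceil d/2\rceil$ and $b=\lfloor d/2\rfloor$.

Let $A(t)$ and $B(t)$ be the even and the odd part of
$\sum_{l=0}^b3^{-l^2}t^l$. On the circle $|t|=9^j$, $0\le j\le b$, the
term of index $l$ has modulus $3^{j^2-(l-j)^2}$. Since
$2\sum_{m\ge1}3^{-m^2}<1$, the term of index $j$ is larger than all the
others together. So $|A|^2-|B|^2$ has the sign $(-1)^j$ on this circle.
Put $P=A+B$ and $R=-i(A-B)$. Then
$$
\im(P\overline R)=|A|^2-|B|^2 .
$$
On any real line through $0\in\C$, this function is a real polynomial of
degree $2b$ which changes sign $b$ times on each side of $0$. It thus has
exactly $2b$ zeros on the line, all simple and different from $0$. In
particular $P$ and $R$ have no common zero, since that would be a
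multiple zero on the line through it. Also $y=P/R$ equals $\pm i$ at $0$
and at $\infty$.

The set $\{t^a\in\R\}$ is a union of $a$ lines through $0$. It contains
exactly $2ab$ points $t_j$ at which $y\in\R\cup\{\infty\}$. Adding a
general real multiple of $P$ to $R$ does not change $\im(P\overline R)$,
and it keeps $y(0)$ and $y(\infty)$ non-real. So we may assume that
$R(t_j)\ne0$ for all $j$. Put
$$
\xi_j=t_j^a\in\R-\{0\},\qquad \eta_j=t_j\,y'(t_j).
$$
The simplicity of the zeros means that $\im\eta_j\ne0$.

For small real $\epsilon$, define $f_\epsilon\colon\C P^1\to\C P^3$ by
$$
f_\epsilon(t)=\bigl[\,R,\ P,\ t^a(R+\epsilon tR'),\
t^a(P+\epsilon tP')\,\bigr].
$$
These polynomials, regarded as forms of degree $a+b=d$, have no common
zero on $\C P^1$. The point $f_0(t)$ is real exactly when $t$ is one of
the $t_j$. All $f_0(t_j)$ lie in the affine chart $[1,z_1,z_2,z_3]$. On
this chart we use the global real coordinate system
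$(z_1,z_2,z_3-z_1z_2)$, in which
$$
f_\epsilon(t)=\Bigl(y,\ t^a\bigl(1+\epsilon tR'/R\bigr),\
\epsilon\,t^{a+1}y'\Bigr).
$$
Write $t=t_je^{w_1+iw_2}$. The Jacobian of the imaginary parts of these
three functions with respect to $(w_1,w_2,\epsilon)$, at the origin, is
$$
\det\begin{pmatrix}
\im\eta_j&\re\eta_j&0\\
0&a\xi_j&\ast\\
0&0&\xi_j\im\eta_j
\end{pmatrix}
=a\,\xi_j^2\,(\im\eta_j)^2>0 .
$$
So all $2ab$ crossings are transverse and have the same sign. By
Lemma~\ref{lmacross}, some $f_\epsilon$ has no real points and satisfies
$2|\sh|\ge2ab=\lfloor d^2/2\rfloor$. If $d$ is odd then $2\sh$ is odd, so
in all cases $2|\sh|\ge\lceil d^2/2\rceil$. A small general perturbation
of the coefficients makes $f_\epsilon$ an embedding and does not change
the shade number.
\end{proof}

\subsection{A Veronese surface}\label{exver}
Pairs of Veronese surfaces which meet in ten points are studied in
\cite{EHP}. We use a conjugate pair for which all ten points are real.

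\begin{clm}
There is a Veronese surface in $\C P^5$, of degree $4$, without real
points and with $2|\sh|=10$.
\end{clm}
\begin{proof}
For real $\lambda$ and $\mu$, define a Veronese embedding
$f_{\lambda,\mu}\colon\C P^2\to\C P^5$ by
\begin{multline*}
f_{\lambda,\mu}(v)=\bigl[\,v_2v_3,\ v_3v_1,\ v_1v_2,\
(1+i\lambda)(v_1^2+v_2^2+v_3^2),\\
(i+\mu)(v_1^2-v_2^2),\ (i+\mu)(v_1^2+v_2^2-2v_3^2)\,\bigr].
\end{multline*}
The point $f_{0,0}(v)$ is real if and only if $v$ can be scaled so that
the products $v_jv_l$, $j\ne l$, and the sum $\sum v_j^2$ are real, while
the differences $v_j^2-v_l^2$ are purely imaginary. If $v_1v_2v_3\ne0$,
the first condition makes all $v_j^2$ real, and hence equal. This gives
the four points $[1,\pm1,\pm1]$. If $v_3=0$, then $v_1^2$ and $v_2^2$ are
imaginary with real sum, so $v_2=\pm iv_1$. This gives $[1,\pm i,0]$ and,
by cyclic permutation, six points in all.

Let $G$ be the group generated by the cyclic permutations and the sign
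changes of $v_1,v_2,v_3$. The four points form one orbit of $G$, and the
six points form another. Each $f_{\lambda,\mu}$ is equivariant for a
fixed real linear action of $G$ on $\C^6$. This action has determinant
$1$, since a cyclic permutation has order $3$ and a sign change negates
exactly two coordinates. It is therefore enough to examine one point of
each orbit. We use the affine chart in which the third coordinate is $1$.

Near $[1,1,1]$ write $v=(e^w,e^{-w},e^u)$. At $u=w=\lambda=\mu=0$, the
differential of the five affine coordinates is
$$
\bigl(du-dw,\ \ du+dw,\ \ 2\,du+3i\,d\lambda,\ \ 4i\,dw,\ \ -4i\,du\bigr).
$$
It is real only on vectors with $du=dw=d\lambda=0$, and it does not
involve $d\mu$.

Near $[1,-i,0]$ write $v=(\zeta e^w,\zeta^{-1}e^{-w},u)$, where
$\zeta=e^{i\pi/4}$. The differential is
$$
\bigl(\zeta^{-1}du,\ \ \zeta\,du,\ \ 4i\,dw,\ \ 2i\,d\mu,\ \ -4\,dw\bigr).
$$
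It is real only on vectors with $du=dw=d\mu=0$, and it does not involve
$d\lambda$.

Both families $t\mapsto f_{t,t}$ and $t\mapsto f_{t,-t}$ therefore cross
$\R P^5$ transversely at the ten points, with a constant sign on each
orbit. Passing from one family to the other keeps the sign on the four
points and reverses it on the six points. For one of the families, all
ten signs agree. Lemma~\ref{lmacross} gives $2|\sh|\ge10$, and equality
follows from Lemma~\ref{lmauniv}.
\end{proof}

\end{document}
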